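# Poisson and random-matrix level statistics in the slow-field Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the level statistics of the Dicke Hamiltonian rigorously in the slow-field limit $\omega/\omega_0\to0$, followed by $N\to\infty$. The Hamiltonian contains no randomness, and only the energy is averaged. At every fixed value of $\lambda/\lambda_c$ the levels are Poissonian, with $P(S)=e^{-S}$, in both the normal and the super-radiant phase. At the much larger couplings $\lambda\sim\omega_0$ the levels become those of a quantum graph whose scattering matrix is a Landau–Zener rotation. There we prove that, for most values of $\omega$, the smoothed level count has Gaussian fluctuations with the variance of the Gaussian orthogonal ensemble. In this limit, therefore, the statistics do change from Poissonian to random-matrix, but not at the quantum phase transition.

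## I. Introduction

Regular classical motion is expected to produce Poissonian level statistics [1]. Chaotic, time-reversal invariant motion is expected to produce those of the Gaussian orthogonal ensemble (GOE) [2]. Both expectations are well supported by computation, but they are rarely provable for a Hamiltonian without disorder.

The Dicke Hamiltonian (DH), which couples $N$ two-level atoms to one field mode, is a standard testing ground. Emary and Brandes [3] diagonalised it on resonance. They found that the spacing distribution $P(S)$ passes from the Poissonian to the Wigner–Dyson form near the critical coupling $\lambda_c$, and they attributed this to the precursors of the quantum phase transition (QPT).

Later work showed that the onset of chaos also depends on energy and need not coincide with the QPT [4,5]. The regular region was explained by Born–Oppenheimer bands [6]; see [7] for a review. These conclusions rest on numerics and approximations. The analytic spacing laws known to us concern a single atom at high energy, where the statistics are neither Poissonian nor GOE [8].

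For other systems, GOE fluctuations of a smoothed level count have been proved for random surfaces [9]. Moy [10] proved them, in logarithmically small windows, for typical random perturbations of Anosov Hamiltonians. Form-factor ramps are known for special circuits and Hamiltonians built from them [11], and full local GOE statistics for weakly disordered Anderson models [12]. None of these results applies to the DH.

Here we prove both kinds of statistics for the DH itself. We use the slow-field limit, in which the QPT survives [13].

- At any fixed $\lambda/\lambda_c$, the local level statistics are Poissonian (Theorem 1).
- At any fixed $\lambda/\omega_0$ and positive scaled energy, the smoothed level count obeys a central limit theorem with the GOE variance, for most $\omega$ (Theorem 2).

The second result concerns windows containing many levels. It does not determine $P(S)$.

Several ideas are borrowed. Poisson statistics from superposed sequences appear in [14]. The trace formula and the replacement of an energy average by a phase average come from quantum graphs [15]. The diagonal approximation is Berry's, and its Markov-chain form is Tanner's [16]; we prove that it is asymptotically exact here. Quantisation at an avoided crossing is treated in [17], and repeated Landau–Zener transitions of a driven large spin are discussed in [18]. Unitarity is used to bound graph sums in [19].

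Section II introduces the model, and Section III derives its slow-field quantisation conditions. Sections IV and V contain the two theorems, and Section VI discusses their scope. The graph estimates are proved in the Appendix.

## II. The Dicke Hamiltonian

With $j=N/2$ and $n=N+1$, the DH is
$$H=\omega_0J_z+\omega a^\dagger a+\frac{\lambda}{\sqrt{2j}}(a^\dagger+a)(J_++J_-),\qquad \lambda_c=\tfrac12\sqrt{\omega\omega_0}.$$
It conserves the parity $\exp[i\pi(a^\dagger a+J_z+j)]$. We fix a parity $\sigma=\pm1$ throughout and write $E_k$ for the levels in that sector. Put
$$h=\frac{j\omega^2}{4\lambda^2},\qquad \delta=j\frac{\lambda_c^2}{\lambda^2},\qquad x=\sqrt{h/2}\,(a+a^\dagger),\qquad D=-i\partial_x .$$
Then $H+\omega/2=(\omega/h)\mathcal H$, where
$$\mathcal H=\tfrac12(hD)^2+\tfrac12x^2+xJ_x+\delta J_z .$$
We denote energies of $\mathcal H$ by $e=j^2\varepsilon$. Thus $E+\omega/2=2N\lambda^2\varepsilon/\omega$ and $(E_k-E)/\omega=(e_k-e)/h$.

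Let $r=\sqrt{x^2+\delta^2}$ and $\phi=\arctan(x/\delta)$, so that $\phi'=\delta/r^2$. Writing the wavefunction as $e^{-i\phi J_y}u$ brings $\mathcal H$ to the form
$$\mathcal H=\tfrac12(hD-h\phi'J_y)^2+W,\qquad W=\operatorname{diag}(W_m),\qquad W_m=\tfrac12x^2+mr, \tag{1}$$
where $m=-j,\dots,j$ labels the *bands*. The parity condition is $u(-x)=\sigma\Pi u(x)$, with $\Pi=\operatorname{diag}((-1)^{j+m})$.

We let $\omega\to0$ at fixed $N$ and $\omega_0$ in two ways. In both, $h\to0$.

- **Adiabatic regime:** $\lambda/\lambda_c$ is fixed, and hence so is $\delta$.
- **Landau–Zener regime:** $\lambda$ is fixed, so that $\delta^2=\Lambda h$ with $\Lambda=j\omega_0^2/4\lambda^2$.

## III. The slow-field limit

### A. Actions and phases

Let $A_m(e)$ be the area of $\{(x,p):x>0,\ p^2/2+W_m\le e\}$, and let $T_m=A_m'$. Band $m$ is *open* if $A_m>0$. Its critical energies are $m\delta$ and, when $m<-\delta$, also $-(m^2+\delta^2)/2$. For $\delta=0$ and $e>0$,
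$$T_m=\pi-2\arctan\frac{m}{\sqrt{2e}}. \tag{2}$$

**Lemma 1.** *Suppose that $\delta>0$, or that $\delta=0$ and $e>0$.*

*(i) If $e>|m|\delta$, then $A_m+A_{-m}=\pi(2e+m^2)$.*

*(ii) On any interval free of critical energies, the constant $1$ and the functions $T_m$ of the open bands with $m<0$ are linearly independent.*

*Proof.* (i) Put $Q(r)=2e+\delta^2-2mr-r^2$, with roots $r_-<-\delta$ and $r_+>\delta$. Changing variable from $x$ to $r$ for band $m$, and to $-r$ for band $-m$, gives
$$A_m+A_{-m}=2\int_{[r_-,-\delta]\cup[\delta,r_+]}\frac{\sqrt Q\,|r|}{\sqrt{r^2-\delta^2}}\,dr .$$
The two intervals are the cuts of $r\sqrt{(r-r_-)(r-r_+)}/\sqrt{r^2-\delta^2}$. At infinity this function is $r+m-(2e+m^2)/2r+O(r^{-2})$. The residue theorem gives (i).

(ii) Suppose that $k_0+\sum k_mT_m=0$. If the orbit of band $m$ does not reach $x=0$, then $T_m$ is analytic up to the barrier energy $m\delta$ and diverges there. If it does reach $x=0$, then $T_m$ is analytic for all larger $e$. The barrier energies are distinct. Continuing the relation to the right therefore shows that $k_m=0$ for bands of the first kind, and that the relation holds for all large $e$.

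By scaling, $T_m(e)=\tau(m/\sqrt e,\delta/\sqrt e)$. The function $\tau(\mu,d)$ is smooth in $\mu$ near $0$, with derivatives continuous in $d\ge0$. To see this, split the period integral at a fixed $x>0$ short of the turning point. By (i), $\tau-\pi$ is odd in $\mu$. By (2), no odd Taylor coefficient of $\tau(\cdot,0)$ vanishes. Letting $e\to\infty$ now gives, in turn, $k_0+\pi\sum k_m=0$ and $\sum k_mm^l=0$ for $l=1,3,5,\dots$. The numbers $m^2$ are distinct and non-zero, so every coefficient vanishes. ∎

Let $e$ be drawn from a fixed density on such an interval. As $h\to0$,
$$\pi e/h\ \text{ and }\ A_m(e)/h\ \ (m<0\text{ open})\quad\text{become uniform mod }2\pi, \tag{3}$$
independently of one another and of $e$. Indeed, by (ii) each non-trivial integer combination of the actions has a derivative with only isolated zeros. Integration by parts away from those zeros verifies Weyl's criterion. The same holds when $\delta\to0$ with $h$, because $A_m$ then converges in $C^2$ on compact subsets of $e>0$.

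### B. Adiabatic regime

Let $\mathcal H_0=\frac12(hD)^2+W$. Here $O(h^2)$ denotes a quadratic form bounded by $Ch^2(\mathcal H_0+C)$. From (1),
$$\mathcal H=\mathcal H_0-\tfrac h2\{hD,\phi'\}J_y+O(h^2).$$
The operator $G=\frac h2\{hD,\phi'/r\}J_x$ commutes with parity, and
$$i[G,\mathcal H_0]=\tfrac h2\{hD,\phi'\}J_y+O(h^2).$$
Both $[G,[G,\mathcal H_0]]$ and $[G,h\{hD,\phi'\}J_y]$ are $h^2$ times second-order operators in $hD$ with bounded coefficients. On each eigenspace of $J_x$, $e^{isG}$ is a near-identity change of the variable $x$, so it is uniformly bounded on the form domain.

Taylor's formula therefore gives $e^{iG}\mathcal He^{-iG}=\mathcal H_0+O(h^2)$. By the min–max principle, corresponding levels of $\mathcal H$ and $\mathcal H_0$ differ by $O(h^2)$ in any bounded energy range.

In a parity sector, $\mathcal H_0$ is a sum of scalar half-line problems with Dirichlet or Neumann conditions. Away from critical energies, the Bohr–Sommerfeld rule [20] places the levels of band $m$ within $o(h)$ of the solutions of
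$$A_m(e)/h\in c_m+2\pi\mathbb Z, \tag{4}$$
where $c_m$ is locally constant.

### C. Landau–Zener regime

Now the bands are coupled at $x=0$. Define $\beta\in(0,\pi)$, $K$ and $\alpha$ by
$$\sin^2\frac\beta2=\exp\Big(-\frac{\pi\omega_0^2}{8\lambda^2\sqrt{2\varepsilon}}\Big),\qquad K=e^{-i\beta J_x},\qquad \alpha=\frac{\pi}{2h}=\frac{4\pi\lambda^2}{N\omega^2}.$$
Note that $\beta$ does not depend on $N$.

**Proposition 1.** *Let $\varepsilon$ be uniform on a compact interval $I\subset(0,\infty)$. Let $\omega\to0$ along a sequence for which $\alpha$ converges mod $2\pi$, and denote the limit again by $\alpha$. For every Schwartz function $f$, the sum $\sum_kf((E_k-E)/\omega)$ stays bounded and converges in law to $\sum f(s)$, taken over the zeros $s$, with multiplicity, of $\det(1-U(s))$. Here*
$$U(s)=K\operatorname{diag}\big(e^{i(\theta+\alpha m^2+\chi_m+sT_m)}\big), \tag{5}$$
*with $T_m$ given by (2) and $\chi_{-m}=-\chi_m$. The phases $\theta$ and $\chi_m$ ($m>0$) are uniform, and independent of each other and of $\varepsilon$.*

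*Proof.* Choose $x_1>0$ so that $p=\operatorname{diag}\sqrt{2(e-W_m)}$ is bounded below on $[-x_1,x_1]$ for all the energies concerned. Let $\zeta$ be an even cut-off, supported in $(-x_1,x_1)$ and equal to $1$ near $0$. Replacing $\phi'$ by $\zeta\phi'$ in (1) changes the form by at most $Ch\delta(\mathcal H+C)$. This moves the levels by $o(h)$, so we make the replacement.

*Inner region.* Put $v=(hD-h\zeta\phi'J_y)u$ and $\Phi=\int_0^xp$, and define
$$u=p^{-1/2}(g^++g^-),\qquad v=p^{1/2}(g^+-g^-),\qquad g^\pm=e^{\pm i\Phi/h}c^\pm .$$
Since $p_m-p_{m'}=O(r)$, the eigenvalue equation becomes
$$(c^\pm)'=i\zeta\phi'\,e^{\mp i\Phi/h}J_ye^{\pm i\Phi/h}c^\pm+\frac{p'}{2p}e^{\mp2i\Phi/h}c^\mp+O(\phi'r|c|).$$
All the coefficients are uniformly bounded in $L^1$. Hence normalised solutions are bounded and have bounded variation. The last term integrates to $O(\delta\log(1/\delta))$. The middle term integrates by parts to $O(h)$, because $p'/p^2$ has uniformly bounded variation. By Gronwall's inequality, both may be dropped with error $o(1)$.

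In the first term put $x=\delta\xi$. Then
$$\frac{\Phi_m-\Phi_{m'}}h\to-(m-m')\,b\,\Theta(\xi),\qquad b=\frac{\Lambda}{\sqrt{2e}},\qquad\Theta(\xi)=\int_0^\xi\sqrt{1+y^2}\,dy .$$
Dominated convergence gives $c^+(x_1)=\mathcal Sc^+(-x_1)+o(1)$, where $\mathcal S$ propagates
$$\frac{dc}{d\xi}=\frac{i}{1+\xi^2}e^{ib\Theta J_z}J_ye^{-ib\Theta J_z}c$$
from $-\infty$ to $\infty$.

This is the Landau–Zener problem $i\,d\psi/d\xi=b(\xi J_x+J_z)\psi$ in its adiabatic frame. For spin $1/2$ the probability of changing band is $e^{-\pi b/2}=\sin^2(\beta/2)$. For spin $j$, the matrix $\mathcal S$ represents the same element of $SU(2)$ [21]. Thus $\mathcal S=e^{i\gamma_1J_z}Ke^{i\gamma_2J_z}$, with $\gamma_{1},\gamma_2$ continuous in $e$. Parity gives $c^+(-x_1)=\sigma\Pi c^-(x_1)$, and so
$$c^+(x_1)=\sigma\mathcal S\Pi\,c^-(x_1)+o(1).$$

*Outer region.* For $x\ge x_1$ the bands are uncoupled. Each has one simple turning point and a potential that is smooth uniformly in $\delta$. The Airy connection formula [20] shows that decaying solutions satisfy
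$$c^-(x_1)=-ie^{iA/h}c^+(x_1)+o(1),\qquad A=\operatorname{diag}(A_m).$$

*Counting.* At $x_1$, let $R_{\rm in}$ map $g^-$ to $g^+$ on solutions of parity $\sigma$. Let $R_{\rm out}$ map $g^+$ to $g^-$ on decaying solutions. Both solution spaces have dimension $n$ and zero flux $|g^+|^2-|g^-|^2$, so both maps are unitary. The levels are the energies at which $R_{\rm in}R_{\rm out}$ has eigenvalue $1$, with the same multiplicity.

We have shown that, uniformly in $e$ and in bounded $s$, the eigenphases of $R_{\rm in}R_{\rm out}$ at energy $e+hs$ are within $o(1)$ of those of
$$U_h(s)=-i\sigma\mathcal S\Pi\,e^{iA(e)/h+isT},\qquad T=\operatorname{diag}(T_m).$$
The latter increase with $s$ at speed at least $\min T_m$.

The former increase too. Freeze $p(x_1)$ at energy $e$ in the definition of $g^\pm$, which changes the maps by $O(h)$. With a dot denoting the energy derivative, the differential equation gives
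$$\frac{d}{dx}\big(\langle u,\dot v\rangle+\langle v,\dot u\rangle\big)=\frac{2i}h|u|^2 .$$
At $x_1$ the bracket equals $2\langle g^+,\dot g^+\rangle-2\langle g^-,\dot g^-\rangle$. It vanishes at $0$ by parity, and at infinity by decay. Integration shows that $-iR^\dagger\dot R>0$ for $R_{\rm in}$ and for $R_{\rm out}$, and hence for their product.

The crossings of $2\pi\mathbb Z$ by the two families of eigenphases therefore match one to one, with error $o(1)$ in $s$. In particular, each window of length $h$ in a neighbourhood of $j^2I$ contains a bounded number of levels. More distant levels do not affect a Schwartz sum, since only $O((1+|e'|)/h)$ levels lie below any energy $e'$.

*Phases.* By Lemma 1(i),
$$A_m/h=\pi e/h+\alpha m^2+(A_m-A_{-m})/2h .$$
The matrices $\Pi$ and $e^{i\gamma_{1,2}J_z}$ contribute only a common phase and phases linear in $m$. Thus $U_h$ is conjugate to (5), and (3) gives the law of $\theta$ and $\chi$. For half-integer $m$, shifting $\alpha$ by $2\pi$ only shifts $\theta$. ∎

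## IV. Level statistics across the phase transition

We unfold the spectrum with the semiclassical staircase $y(e)=\sum_mA_m(e)/2\pi h$. Let $\varepsilon_0=\min W_{-j}/j^2$. This is the scaled ground-state energy in the thermodynamic limit, and it depends only on $\lambda/\lambda_c$.

**Theorem 1.** *Fix any $\lambda/\lambda_c>0$ and any compact interval $I\subset(\varepsilon_0,\infty)$. Let $\mathcal N(S)$ be the fraction of unfolded spacings in $I$ that exceed $S$. For every $S>0$,*
$$\lim_{N\to\infty}\limsup_{\omega\to0}\big|\mathcal N(S)-e^{-S}\big|=0 .$$
*In the same limit, the unfolded levels seen from a uniformly random point converge to the Poisson process of unit intensity.*

*Proof.* Choose $y$ uniformly in the image of $I$. At fixed $N$, small neighbourhoods of the critical energies have small probability. By Weyl's law they also contain a small fraction of the levels. Elsewhere, (4) shows that band $m$ contributes, locally, a lattice of density $\rho_m=T_m/\sum_{m'}T_{m'}$.

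The positions of these lattices follow from (3) and Lemma 1(i). Condition on $e$ and on $\theta=\pi e/h$. The blocks $\{m,-m\}$ are then independent, and each lattice with $m\ne0$ is uniformly positioned. If $\theta$ is also averaged, lattices $m$ and $-m$ become independent of each other, since the sum of their phases is $2\theta$ plus a constant.

Let $\mathcal B$ be a finite union of bounded intervals, and put $\Xi=\sum\rho_m^2$. When $\Xi$ is small, band $m$ has a level in $y+\mathcal B$ with probability $\rho_m|\mathcal B|$. Given $\theta$, the block $\{m,-m\}$ has one with probability
$$(\rho_m+\rho_{-m})|\mathcal B|-q_m(\theta),$$
where $q_m\ge0$ has mean $\rho_m\rho_{-m}|\mathcal B|^2$. Band $0$, if present, contributes at most $|\mathcal B|\sqrt\Xi$. Multiplying over the blocks gives
$$\Pr(\text{no level in }y+\mathcal B\mid e)=e^{-|\mathcal B|}+O(\sqrt\Xi). \tag{6}$$
The error is uniform in the constant phase shifts, which may therefore depend on $h$.

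It remains to show that the mean of $\Xi$ tends to zero. By scaling, $T_m=T(m/j,\varepsilon)$ for a function $T$ independent of $N$. As $\mu'\to\mu$, $T(\mu',\cdot)$ converges to $T(\mu,\cdot)$ except at critical energies. The integrals over $I$ converge too, being differences of areas. By Scheffé's lemma, the family $\{T(\mu,\cdot):|\mu|\le1\}$ is compact in $L^1(I)$, and hence uniformly integrable.

The bands with $m/j$ near $-1$ are open on $I$, so $\int_I\sum T_m\,d\varepsilon\ge cN$. The density of $\varepsilon$ is proportional to $\sum T_m$. For any $L$ we therefore have
$$\langle\Xi\rangle\le\frac{L|I|}{cN}+C\sup_\mu\int_IT(\mu,\varepsilon)\,\mathbf 1_{T>L}\,d\varepsilon .$$
Let $N\to\infty$ and then $L\to\infty$.

The mean number of levels in $y+\mathcal B$ tends to $|\mathcal B|$. Together with (6), this gives convergence to the Poisson process by Kallenberg's criterion [22]. Finally, the probability of no level in $[y,y+S]$ is $\int_S^\infty\mathcal N(S')\,dS'+o(1)$. Since $\mathcal N$ is monotone, difference quotients give $\mathcal N(S)\to e^{-S}$. ∎

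## V. The onset of chaos

We now work in the Landau–Zener regime. Let $f$ be real, with $\hat f(\tau)=\int f(s)e^{i\tau s}ds$ smooth and compactly supported. Fix $\nu\in(\frac12,1)$, put $w=(\log N)^{-\nu}$, and consider the centred level count
$$Y=\sum_kf\Big(\frac{E_k-E}{w\omega}\Big)-\frac{nw}2\int f .$$
The window contains of order $Nw$ levels. A Poissonian spectrum would give $Y$ the diverging variance $\frac{nw}2\int f^2$. The GOE gives the Dyson–Mehta value [23]
$$\Sigma^2_{\rm GOE}=\frac1{2\pi^2}\int_{-\infty}^\infty|\tau|\,|\hat f(\tau)|^2d\tau .$$

**Theorem 2.** *Fix $\lambda,\omega_0>0$, and let $\varepsilon$ be uniform on a compact interval $I\subset(0,\infty)$. Let $\mathbb P_{N,\alpha}$ be the limiting law of $Y$ as $\omega\to0$, given by Proposition 1. There are sets $\mathcal A_N\subset[0,2\pi)$, with measure tending to $2\pi$, such that for every choice $\alpha_N\in\mathcal A_N$:*

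- *$\mathbb P_{N,\alpha_N}$ converges weakly to the centred Gaussian of variance $\Sigma^2_{\rm GOE}$;*
- *the variance of $\mathbb P_{N,\alpha_N}$ converges to $\Sigma^2_{\rm GOE}$.*

As $\omega\to0$, $\alpha$ winds ever faster around the circle, so the theorem covers most small values of $\omega$. The proof occupies the rest of this section. We fix $\varepsilon$; all constants are uniform over $I$.

### A. Trace formula

The eigenphases of $U(s)$ increase with $s$. By Poisson summation, the density of their crossings of $2\pi\mathbb Z$ is $(2\pi)^{-1}\sum_{t\in\mathbb Z}\operatorname{Tr}(TU^t)$. The term $t=0$ equals $n/2$, by (2).

For a closed walk $\gamma=(m_1,\dots,m_t)$, put
$$T_\gamma=\sum_iT_{m_i},\qquad a_\gamma=\prod_iK_{m_im_{i+1}}e^{i(\theta+\alpha m_i^2+\chi_{m_i})}.$$
With $F(\tau)=\tau\hat f(\tau)$, we obtain
$$Y=\sum_{t\ge1}(X_t+\bar X_t),\qquad X_t=\frac1{2\pi t}\sum_\gamma F(wT_\gamma)\,a_\gamma. \tag{7}$$
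Since $c\le T_m\le2\pi$, only $t\le C/w$ contribute. The mean of $Y$ is zero.

### B. The classical Markov chain

The matrix $K$ is symmetric and unitary, and it commutes with the flip $\mathcal F:m\mapsto-m$. Hence $M_{ab}=|K_{ab}|^2$ is symmetric, doubly stochastic and commutes with $\mathcal F$.

Its spectrum is known [24]. Under conjugation by rotations, the $n\times n$ matrices split into spins $\ell=0,\dots,2j$. Each spin contains one diagonal matrix, and $M$ is the compression of conjugation by $K$ to these. The eigenvalues of $M$ are therefore the Legendre polynomials $P_\ell(\cos\beta)$. The normalised eigenvectors have parity $(-1)^\ell$. Their entries are $\sqrt{(2\ell+1)/n}$ times Clebsch–Gordan coefficients, which have modulus at most $1$.

Bernstein's inequality gives $|P_\ell(\cos\beta)|\le(2/\pi\ell\sin\beta)^{1/2}$. Laplace's integral shows that the partial sums of $\sum_\ell P_\ell(\pm\cos\beta)$ are bounded [25]. With $\mathcal L=C\log n$ and some $\rho<1$, it follows that
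$$\operatorname{Tr}M,\ \operatorname{Tr}M\mathcal F\le C,\qquad\operatorname{Tr}M^2\le\mathcal L,\qquad(M^5)_{ab}\le\frac Cn, \tag{8}$$
$$\sum_{\ell\ge1}|P_\ell(\cos\beta)|^t\le C\rho^t\qquad(t\ge3). \tag{9}$$

### C. Validity of the diagonal approximation

Let $\Gamma$ be a 4-regular multigraph on $q$ vertices, with loops allowed. Give each vertex a label $x_v\in\{-j,\dots,j\}$. Give each edge $\eta=uv$ a weight $k_\eta=|K_{x_u,\pm x_v}|$, with a sign fixed for that edge. The Appendix proves the following.

**Lemma 2.** *Suppose every component of $\Gamma$ has at least three vertices, and put $\mathcal E=C\mathcal L^{q+1}n^{-1/144}$.*

*(a) Restrict the labels so that one of them has at most two possible values for each choice of the others. Then $\sum_x\prod_\eta k_\eta\le\mathcal E$.*

*(b) Suppose $\Gamma$ has no loops and some edge has no parallel edge. Replace each $k_\eta$ by $K_{x_ux_v}$ or its conjugate, and insert at each vertex any function of its label of modulus at most $1$. Then the unrestricted sum has modulus at most $\mathcal E$.*

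Let $Y_>$ be the part of (7) with $t\ge5$. We first compute its moments with $\alpha$ also uniform.

A product of $\kappa$ factors $X_t$ or $\bar X_t$ is a sum over the labels of $\kappa$ closed walks. Give each position $s$ the sign $z_s=+1$ in a factor $X_t$, and $z_s=-1$ in a factor $\bar X_t$. The three averages impose three conditions.

1. The average over $\theta$ requires $\sum z_s=0$. The number of positions is then even, say $2q$.
2. The average over $\chi$ requires that the positions can be paired with $z_sm_s+z_{s'}m_{s'}=0$. Zero labels are even in number and are paired with each other.
3. The average over $\alpha$ requires $\sum z_sm_s^2=0$.

A pairing defines a 4-regular graph $\Gamma$, whose vertices are the pairs and whose edges are the steps of the walks. Each component contains a whole walk. It therefore has at least five edges, and so at least three vertices.

Call a pairing *direct* if every pair joins opposite signs. A direct pairing with distinct non-zero $|x_v|$ gives a labelling that survives all three averages and arises from no other pairing. Every other surviving labelling satisfies one of at most $q^2$ conditions:

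- $x_v=0$, or $x_v=\pm x_u$, in a direct pairing;
- $\sum\pm x_v^2=0$, summed over the equal-sign pairs of a non-direct pairing.

Lemma 2(a) applies to each condition. Up to these errors, the average is thus the sum over direct pairings with unrestricted labels. In that sum all the phases $\theta,\alpha,\chi$ cancel.

In a direct pairing, the positive walks visit every vertex once, and so do the negative walks. Each family forms a simple 2-regular graph. If these two graphs differ, some edge of $\Gamma$ has no parallel edge. Write each factor $F(wT_\gamma)$ as an absolutely convergent Fourier integral of $\prod_ie^{iywT_{m_i}}$ over $y$. Lemma 2(b) then bounds the contribution by $C^\kappa\mathcal E$.

If the two graphs coincide, each positive walk is matched with a negative walk of the same length $t$. There are $2t$ ways to make each match, namely $t$ shifts and two orientations. Both orientations give the weight $M_\gamma=\prod_iM_{m_im_{i+1}}$, because $K$ is symmetric.

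There are at most $(C/w)^\kappa$ choices of lengths and signs, and at most $(2q)^q$ pairings, with $q\le C\kappa/w$. The total error is at most
$$n^{-1/144}\exp\big(C_\kappa(\log N)^\nu\log\log N\big)\to0 .$$
Hence odd moments tend to zero, and for even $\kappa$
$$\langle Y_>^\kappa\rangle=(\kappa-1)!!\,V^{\kappa/2}+o(1),\qquad V=\sum_{t\ge5}\frac1{\pi^2t}\sum_\gamma M_\gamma|F(wT_\gamma)|^2. \tag{10}$$

### D. The variance

By (9), $\sum_\gamma M_\gamma=\operatorname{Tr}M^t=1+O(\rho^t)$. The diagonal matrix $T'=T-\pi$ is bounded and odd in $m$. Its expectation in the constant eigenvector of $M$ therefore vanishes. Expanding in the eigenvectors of $M$ gives, for $0\le l\le t/2$,
$$\big|\operatorname{Tr}(T'M^lT'M^{t-l})\big|\le C(\rho^l+\rho^{t/2}).$$
Summing over pairs of positions, we find $\sum_\gamma M_\gamma(T_\gamma-\pi t)^2\le Ct$.

Both $|F|$ and the derivative of $|F|^2$ are $O(|\tau|)$. By the Cauchy–Schwarz inequality,
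$$\sum_\gamma M_\gamma|F(wT_\gamma)|^2=|F(\pi wt)|^2+O\big(w^2t^{3/2}+w^2t^2\rho^t\big).$$
For $t\le C/w$, these errors contribute $O(\sqrt w)$ to $V$. The main terms form a Riemann sum, and so
$$V\to\frac1{\pi^2}\int_0^\infty|F(\tau)|^2\frac{d\tau}\tau=\Sigma^2_{\rm GOE}. \tag{11}$$

### E. Short orbits and individual values of α

For $t\le4$ we have $|F(wT_\gamma)|\le Cw$. We claim that
$$\langle|X_t|^2\rangle\le Cw^2\log n .$$
For $t=1,2$ the pairing graph has at most two vertices. The claim then follows from (8) and the colouring argument leading to (12) below. For $t=3,4$ the argument of Section V C applies to every connected pairing graph, and the matched walks contribute $O(w^2)$.

The remaining case is $t=4$, with each walk paired to itself. The graph then has two components of two vertices each, and one of them sums to at most $\mathcal L$. In the other, the $\alpha$-average leaves at most two values for one label. The Haagerup–Schlichtkrull inequality [26],
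$$|K_{ab}|\le C(\sin\beta)^{-1/2}n^{-1/4},$$
applied to its four edges, bounds the sum over that component by a constant. This proves the claim. Since $\nu>\frac12$, we conclude that $Y-Y_>\to0$ in mean square.

To remove the average over $\alpha$, repeat Section V C for two copies of $Y_>$ with independent $(\theta,\chi)$ and a common $\alpha$. Positions are now paired only within a copy. The same estimates apply, and the sum over direct pairings factorises.

Thus each moment of $Y_>$ at fixed $\alpha$ converges in $L^2(d\alpha)$ to its Gaussian value. This remains true after averaging over $\varepsilon$. Markov's inequality and a diagonal argument over the moments now give sets $\mathcal A_N$ on which all the moments of $Y_>$ converge and $Y-Y_>$ vanishes in mean square. The Gaussian is determined by its moments, which proves Theorem 2. ∎

## VI. Discussion

The two theorems separate the QPT from the onset of random-matrix statistics. At fixed $\lambda/\lambda_c$ the ground-state energy per atom, in the thermodynamic limit, does not depend on $\omega$, and so the QPT is unaffected by slowing the field. Yet the levels are Poissonian below, at and above $\lambda_c$. The QPT is therefore not sufficient to produce the change in $P(S)$ reported on resonance in [3].

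GOE rigidity appears when the field crosses $x=0$ fast enough to rotate the spin out of its band. This happens at $\lambda\sim\omega_0$, that is, at $\lambda/\lambda_c\sim\sqrt{\omega_0/\omega}$. Successive crossings mix the bands at a rate set by the eigenvalues $P_\ell(\cos\beta)$. The independent phases that justify the diagonal approximation come from the energy dependence of the actions, and no disorder is needed to supply them.

The results have three limitations. The limit $\omega\to0$ is taken before $N\to\infty$, so the resonant case $\omega=\omega_0$ is not covered. Couplings with $\lambda_c\ll\lambda\ll\omega_0$ are not treated. Finally, Theorem 2 concerns windows of order $N/(\log N)^\nu$ levels and excludes a vanishing fraction of the values of $\alpha$. We expect the ensemble (5) to have the GOE spacing distribution as $N\to\infty$, but we have not proved this.

## Appendix: Proof of Lemma 2

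### 1. A colouring bound

Each component of a 4-regular multigraph has an even number of edges. Colour the edges alternately along an Euler tour. Every vertex then has two half-edges of each colour.

Delete some vertices and their edges, leaving $d$ half-edges missing at the remaining vertices. By the Cauchy–Schwarz inequality, $\sum_x\prod k_\eta$ is at most the geometric mean of the two sums $\sum_x\prod k_\eta^2$, each taken over the edges of one colour.

Each colour class consists of cycles and paths, where an isolated vertex counts as a path. There are $d/2$ paths in total. A path contributes $n$, since $M$ is doubly stochastic. A cycle of length $l$ contributes $\operatorname{Tr}M^l$ or $\operatorname{Tr}M^l\mathcal F$, which is at most $\mathcal L$ by (8). Hence
$$\sum_x\prod_\eta k_\eta\le\mathcal L^qn^{d/4}. \tag{12}$$
This needs no assumption on the sizes of the components. For a graph with at most two vertices and $d=0$, each colour has at most one cycle that is not a loop, so the bound improves to $C\mathcal L$.

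### 2. Large matrix elements

Put $B=n^{1/24}$, and call an entry of $K$ *large* if its modulus exceeds $B/\sqrt n$. Let $M^\sharp$ retain only the corresponding entries of $M$. By entrywise positivity and (8),
$$\|M^\sharp\|^6\le\operatorname{Tr}(M^\sharp M^5)\le\frac Cn\sum_{a,b}M^\sharp_{ab}\le\frac C{B^2}\operatorname{Tr}M^2\le\frac{C\mathcal L}{B^2}.$$
Fix an edge $\eta_0=uv$ that is not a loop. We claim that
$$\sum_{x:\ k_{\eta_0}\text{ large}}\ \prod_\eta k_\eta\le\|M^\sharp\|^{1/2}\mathcal L^q\le\mathcal E. \tag{13}$$

Suppose first that $\eta_0$ lies on a one-coloured cycle of length $l\ge3$. That cycle contributes at most $\|M^\sharp\|\operatorname{Tr}|M|^{l-1}\le\|M^\sharp\|\mathcal L$, and (13) follows as above. This is automatic if $\eta_0$ has no parallel edge.

Suppose next that it has a parallel edge $\eta_1$, and that $u$ and $v$ remain connected when both edges are removed. Take an Euler tour of what remains of the component. Insert the excursion $\eta_0\eta_1$ or $\eta_1\eta_0$ at a visit to $u$. These two edges receive different colours. If there is a third parallel edge, choose the order so that its colour differs from that of $\eta_0$. There is no fourth, since the component has at least three vertices. We are now in the first case.

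Otherwise $\eta_0$ and $\eta_1$ separate $u$ from $v$. Summing the other labels on the two sides gives non-negative functions $\psi_1(x_u)$ and $\psi_2(x_v)$. By the Cauchy–Schwarz inequality, the sum for this component is at most
$$\|M^\sharp\|^{1/2}\|M\|^{1/2}\|\psi_1\|_2\|\psi_2\|_2 .$$
Here $\|M\|=1$. Moreover $\|\psi_1\|_2^2$ is the sum for the 4-regular graph formed from two copies of the side of $u$, joined at $u$. The same holds for $\psi_2$. Applying (12) to these graphs and to the other components proves (13).

### 3. The two estimates

(a) Let $v$ carry the restricted label. It meets $d=2$ or $4$ edges that are not loops. By (13), we may assume that none of these is large, at a cost of $4\mathcal E$. Bound a loop at $v$ by $1$, sum over the two values of $x_v$, and apply (12) with $v$ deleted. The result is at most
$$2(B/\sqrt n)^d\,\mathcal L^qn^{d/4}\le2B^4n^{-1/2}\mathcal L^q .$$

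(b) Let $uv$ be the edge with no parallel edge. By (13), we may remove the large entries from the six other edges at $u$ and $v$, at a cost of $6\mathcal E$. Fix all labels except $x_u$ and $x_v$. Their sum is a bilinear form of the unitary matrix $K$ or $\bar K$, evaluated on two vectors with entries at most $(B/\sqrt n)^3$. It is therefore at most $B^6n^{-2}$.

By (12) with $d=6$, the remaining labels contribute at most $\mathcal L^qn^{3/2}$. The product is $\mathcal L^qn^{-1/4}$. Enlarging the constant in $\mathcal E$ completes the proof of both parts. ∎

## References

[1] M. V. Berry and M. Tabor, Proc. R. Soc. A **356**, 375 (1977).

[2] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] C. Emary and T. Brandes, Phys. Rev. E **67**, 066203 (2003).

[4] A. Altland and F. Haake, arXiv:1201.6514; M. A. Bastarrachea-Magnani, S. Lerma-Hernández and J. G. Hirsch, arXiv:1312.2672.

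[5] L.-J. Li, L.-L. Gao, Z.-C. Liu, Z.-M. Li and M. T. Batchelor, arXiv:2610.28412 and arXiv:2610.28415.

[6] A. Relaño, M. A. Bastarrachea-Magnani and S. Lerma-Hernández, arXiv:1608.03354.

[7] D. Villaseñor *et al.*, arXiv:2405.20381.

[8] D. Braak, L. T. H. Nguyen, C. Reyes-Bustos and M. Wakayama, arXiv:2310.09811; Z. Rudnick, arXiv:2311.12622; Z.-M. Li, L.-J. Li, G. Sierra and M. T. Batchelor, arXiv:2610.41421.

[9] Z. Rudnick, Geom. Funct. Anal. **33**, 1581 (2023).

[10] J. Moy, arXiv:2610.09869.

[11] B. Bertini, P. Kos and T. Prosen, Phys. Rev. Lett. **121**, 264101 (2018); M. Ippoliti, arXiv:2606.30635.

[12] F. Yang and J. Yin, arXiv:2612.36895.

[13] L. Bakemeier, A. Alvermann and H. Fehske, Phys. Rev. A **85**, 043821 (2012).

[14] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

[15] T. Kottos and U. Smilansky, Ann. Phys. **274**, 76 (1999); F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

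[16] M. V. Berry, Proc. R. Soc. A **400**, 229 (1985); G. Tanner, J. Phys. A **34**, 8485 (2001).

[17] Y. Colin de Verdière, arXiv:1103.1507.

[18] J. Larson, arXiv:2403.17866.

[19] G. W. Anderson and B. Farrell, Adv. Math. **255**, 381 (2014).

[20] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chs. 11 and 13.

[21] C. Zener, Proc. R. Soc. A **137**, 696 (1932); E. Majorana, Nuovo Cimento **9**, 43 (1932).

[22] O. Kallenberg, *Random Measures* (Akademie-Verlag, 1983).

[23] F. J. Dyson and M. L. Mehta, J. Math. Phys. **4**, 701 (1963).

[24] A. Meckler, Phys. Rev. **111**, 1447 (1958).

[25] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), §§4.8 and 7.3.

[26] U. Haagerup and H. Schlichtkrull, Ramanujan J. **33**, 227 (2014).
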